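\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\les}{\lesssim}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Schr\"odinger maps beyond the critical Sobolev space]{Schr\"odinger maps with rough data: global well-posedness beyond the critical Sobolev space in dimensions $d\geq 3$}
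\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\geq 3$. We show that the Schr\"odinger map equation $\partial_ts=s\times\Delta s$ on $\R^d\times\R$ is globally well-posed for data that are small in a new scale-invariant space. This space contains $\dot H^{d/2}$, the modulation space $M^1_{2,1}$, and maps whose energy is infinite on every open set. We also prove that, for $1\le q<2$ and $\sigma\geq 0$, small data global well-posedness holds in $M^\sigma_{2,q}$ if and only if
\[
\sigma\geq\max\{1,\ 1/2+(d-1)(1-1/q)\}.
\]
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

This paper is about the initial-value problem for Schr\"odinger maps,
\begin{equation}\label{SM}
\begin{cases}
\partial_ts=s\times\Delta s\quad\text{on }\R^d\times\R,\\
s(0)=s_0,
\end{cases}
\end{equation}
where $s$ takes values in $\Sp^2\subset\R^3$. Throughout, $d\geq 3$. Ionescu and Kenig \cite{IK} solved \eqref{SM} globally for data close to a constant $Q\in\Sp^2$ in $\dot B^{d/2}_{2,1}$. Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT} replaced this space with $\dot H^{d/2}$. Both norms treat a function of frequency $\lambda$ as if its Fourier transform filled the annulus $|\xi|\approx\lambda$. We prove a global theorem in a weaker critical norm, which takes into account how the Fourier transform is distributed inside each annulus.

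The \emph{spectrum} of a function is the support of its Fourier transform in $x$, and $B(\zeta,r)$ denotes a closed ball. A \emph{decomposition} of $f$ is a series $f=\sum_ja_j$, convergent in $\mathcal S'(\R^d)$, in which each piece $a_j\in L^2$ is assigned a ball $B_j=B(\xi_j,\mu_j)$, $\mu_j>0$, containing its spectrum. The balls may overlap or coincide. We define the \emph{weight} of a piece and the \emph{size} of the decomposition by
\begin{equation}\label{size}
m_j=\mu_j^{\frac{d-1}2}\|a_j\|_{L^2},\qquad \|m\|=\sup_{\zeta\in\R^d}\Big[\sum_{r\in2^\Z}\frac{m(\zeta,r)^2}{r}\Big]^{1/2},\quad\text{where } m(\zeta,r)=\sum_{B_j\subset B(\zeta,r)}m_j.
\end{equation}
Let $\|f\|_K$ be the infimum of the sizes of all decompositions of $f$. With $\dot P_\lambda$ the Littlewood--Paley projection to $|\xi|\approx\lambda$, and $q\in[1,2]$, let
\[
\|f\|_{\dot K^1_q}=\Big[\sum_{\lambda\in2^\Z}\big(\lambda\|\dot P_\lambda f\|_K\big)^q\Big]^{1/q}.
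\]
We have $\|f(\lambda\,\cdot)\|_K=\lambda^{-1}\|f\|_K$ for $\lambda\in2^\Z$, so $\dot K^1_q$ is critical for \eqref{SM}. A single piece has size $\les\mu_j^{(d-2)/2}\|a_j\|_{L^2}$. Using one ball for each annulus, or balls of unit size, we find
\[
\|f\|_{\dot K^1_2}\les\|f\|_{\dot H^{d/2}},\qquad \|f\|_{\dot K^1_2}\le\|f\|_{\dot K^1_1}\les\min\big\{\|f\|_{\dot B^{d/2}_{2,1}},\|f\|_{M^1_{2,1}}\big\}.
\]
Here $M^\sigma_{2,q}$ is the modulation space with the norm
\[
\|f\|_{M^\sigma_{2,q}}=\Big[\sum_{n\in\Z^d}\langle n\rangle^{\sigma q}\|\widehat f\|^q_{L^2(n+[0,1]^d)}\Big]^{1/q}.
\]
Let $H^\infty_Q$ be the set of maps $s_0:\R^d\to\Sp^2$ with $s_0-Q\in H^\infty$, and let
\[
\mathcal B_q(\epsilon)=\{s_0:\R^d\to\Sp^2:\ s_0-Q\in L^2,\ \|s_0-Q\|_{\dot K^1_q}<\epsilon\},
\]
with the metric of $K\cap\dot K^1_q$. The following is our main result.

\begin{theorem}\label{Main1}
Assume $d\geq3$, $Q\in\Sp^2$ and $q\in[1,2]$. There are $\epsilon_0,C>0$ with the following properties.

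(a) For every $s_0\in H^\infty_Q\cap\mathcal B_q(\epsilon_0)$ the problem \eqref{SM} has a unique solution $s\in C(\R:H^\infty_Q)$, and
\[
\sup_{t\in\R}\|s(t)-Q\|_{\dot K^1_q}\le C\|s_0-Q\|_{\dot K^1_q}.
\]

(b) Any two such solutions satisfy
\[
\sup_{t\in\R}\|s(t)-s'(t)\|_K\le C\|s_0-s_0'\|_K.
\]
If $q=1$, the same bound holds in the critical norm $\dot K^1_1$. For every $q\in[1,2]$, the solution map has a unique continuous extension $\mathcal B_q(\epsilon_0)\to Q+C_b(\R:K\cap\dot K^1_q)$. The resulting maps take values in $\Sp^2$, lie in $C(\R:H^{1/2}_{\rm loc})$, and solve $\partial_ts=\operatorname{div}(s\times\nabla s)$.

(c) The set $\mathcal B_q(\epsilon_0)$ contains maps that do not belong to $H^\sigma(U)$ for any $\sigma>3/4$ and any nonempty open set $U$.
\end{theorem}

In the modulation spaces we determine exactly how much regularity is needed. With $1/q+1/q'=1$, let
\[
\sigma_q=\max\Big\{1,\ \frac12+\frac{d-1}{q'}\Big\}.
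\]
Thus $\sigma_q<d/2$ for $q<2$, and one derivative suffices, in every dimension, when $q'\geq2(d-1)$. At $q=2$ we have $M^{\sigma_2}_{2,2}=H^{d/2}$.

\begin{theorem}\label{Main2}
Assume $d\geq 3$, $1\le q<2$ and $\sigma\geq\sigma_q$. There are $\epsilon_0,C>0$ with the following properties.

(a) If $s_0\in H^\infty_Q$ and $\|s_0-Q\|_{M^\sigma_{2,q}}<\epsilon_0$, then \eqref{SM} has a unique solution $s\in C(\R:H^\infty_Q)$.

(b) Any two such solutions satisfy
\[
\sup_{t\in\R}\|s(t)-s'(t)\|_{M^\sigma_{2,q}}\le C\|s_0-s_0'\|_{M^\sigma_{2,q}}.
\]
The solution map has a unique Lipschitz extension, with values in $Q+C_b(\R:M^\sigma_{2,q})$, to all maps $s_0:\R^d\to\Sp^2$ with $\|s_0-Q\|_{M^\sigma_{2,q}}<\epsilon_0$.
\end{theorem}

\begin{theorem}\label{Main3}
Assume $d\geq3$, $1\le q<2$ and $0\le\sigma<\sigma_q$. For every $\epsilon>0$ there is $s_0\in H_Q^\infty$, equal to $Q$ outside a compact set, with $\|s_0-Q\|_{M^\sigma_{2,q}}\le\epsilon$ and the following property. Either the smooth solution of \eqref{SM} ceases to exist before time $\epsilon$, or
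\[
\big\||\xi|^\sigma\FF(s(t)-Q)\big\|_{L^q}\geq1/\epsilon\quad\text{for some }t\in(0,\epsilon).
\]
\end{theorem}

Since $\||\xi|^\sigma\widehat f\|_{L^q}\les\|f\|_{M^\sigma_{2,q}}$, the range in Theorem \ref{Main2} is optimal. Theorem \ref{Main3} also rules out the most obvious simplification of Theorem \ref{Main1}. The norms $\||\xi|^{d/q'}\widehat f\|_{L^q}$, among them $\|\widehat{\nabla f}\|_{L^{d/(d-1)}}$, are scale-invariant. Small data well-posedness fails in all of them when $q<2$, because $d/q'<\sigma_q$.

The theorem of \cite{IK} was also proved by Bejenaru \cite{Be}; see \cite{Be2} for a recent new proof. Small data in $\dot H^{d/2}$ were treated in \cite{BIK} for $d\geq4$ and in \cite{BIKT} for $d\geq2$. Theorem \ref{Main1} with $q=2$ enlarges the class of data of \cite{BIKT} for $d\geq 3$. As in that paper, the Lipschitz bound is one derivative below scaling. With $q=1$ it enlarges the class of \cite{IK} and keeps a Lipschitz bound in the critical norm. In a different direction, Dodson \cite{Do} allowed data of any size in $\dot H^{d/2}$, provided that the $\dot B^{d/2}_{2,\infty}$ norm is small in terms of that size. We do not recover his result.

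For modulation spaces, the closest earlier results come from the study of general cubic derivative Schr\"odinger equations, which include \eqref{SM} in stereographic coordinates. Wang, Han and Huang \cite{WHH} treated small data in $M^{5/2}_{2,1}$. Wang \cite{Wa} lowered this to $M^{3/2}_{2,1}$, and showed that below this exponent the flow of such an equation need not be $C^3$. Spaces built from modulation spaces at many scales were introduced by Sugimoto and Wang \cite{SW} and applied to equations without derivatives in the nonlinearity. Our norm is related to these, but it counts a piece less when its ball is far from the test frequency $\zeta$, as in the definition of the Kato class.

The proof of the positive results has three parts. First, we join $Q$ to $s_0$ by a path of regularized data, solve \eqref{SM} for each of them, and transport a frame along the resulting path of solutions. Such paths were used by Tataru \cite{Tat} for wave maps. The transport is modeled on Tao's caloric gauge \cite{Tao}, used in \cite{BIKT}, with the regularization parameter in place of the heat time. It leads to a polynomial system without singular multipliers. Second, we measure solutions by dominating them pointwise with vector-valued free waves. This makes the maximal function and local smoothing estimates of \cite{IK} available in all Galilean frames at once. Moving frames of this kind appear in \cite{BIKT}, and our Lemma \ref{lateral} is a variant of the representation formula in \cite[Lemma 2.4]{IK}. Third, we prove that three waves whose frequencies are spread over a distance $R$ interact with strength $R^{-1}$ times the product of their weights. The norm \eqref{size} is designed to sum these interactions. The maximal function estimate is one of several places where we need $d\geq3$. For rough data we prove uniqueness only among limits of smooth solutions.

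In section \ref{notation} we list the properties that we require of our function spaces. In section \ref{proof} we deduce Theorems \ref{Main1} and \ref{Main2} from these properties. Sections \ref{maxsmo} and \ref{trilin} contain the linear and the dyadic trilinear estimates. We verify the required properties for $K$ in section \ref{multi1}, and for the modulation spaces in section \ref{multi2}. Theorem \ref{Main3} is proved in section \ref{ill}.

\section{Notation and preliminary lemmas}\label{notation}

Fix a smooth radial function $\chi$ with values in $[0,1]$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\geq2$. For $B=B(\zeta,r)$ let $P_B$ be the multiplier with symbol $\chi((\xi-\zeta)/r)$, and let $4B=B(\zeta,4r)$. Set $P_{\le\lambda}=P_{B(0,\lambda)}$ and $\dot P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$. The letters $N,N_j$ range over $\{1,2,4,\ldots\}$, with $P_1=P_{\le1}$ and $P_N=\dot P_N$ for $N\geq2$. Repeated indices $l$ are summed from $1$ to $d$. Let
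\[
W(t)=e^{it\Delta},\qquad \D F(t)=\int_0^{\min(t,T)}W(t-t')F(t')\,dt',\qquad t\geq0.
\]
Here $T\in[0,\infty)$ is arbitrary, and the constants in our estimates for $\D$ do not depend on $T$.

We write $\NN(u_1,\ldots,u_n)$ for any product of one of the following two types.
\begin{itemize}
\item $n=3$, exactly one factor is conjugated, and exactly one factor carries a derivative $\partial_{x_l}$.
\item $n=5$, exactly two factors are conjugated, and there are no derivatives.
\end{itemize}

Let $q\in[1,2]$, let $X\hookrightarrow\mathcal S'(\R^d)$ be a Banach space, and let $\bX$ be a normed space of functions of $(x,t)\in\R^d\times[0,\infty)$. For $\alpha>0$ define
\[
\|f\|_{X^\alpha}=\sum_NN^\alpha\|P_Nf\|_X,\qquad\|f\|_\XX=\big\|N\|P_Nf\|_X\big\|_{\ell^q_N},\qquad[f]=\|f\|_{L^\infty}+\|f\|_\XX,
\]
and define $\bX^\alpha$ in the same way as $X^\alpha$.

\begin{definition}
The pair $(X,\bX)$ is \emph{$q$-admissible} if the following hold, for some large $L$.

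(A1) Convolution in $x$ with a kernel $k$ has norm $\les\|k\|_{L^1}$ on $X$ and on $\bX$. Conjugation is bounded on $X$, $H^L\hookrightarrow X$, and
\[
\|f\|_X\les\big\|\|P_Nf\|_X\big\|_{\ell^q_N},\qquad\|P_Nf\|_{L^\infty}\les N\|P_Nf\|_X.
\]

(A2) $\|gf\|_X\les[g]\,\|f\|_X$ for $f,g\in H^\infty$.

(A3) $\|W(t)f\|_\bX\les\|f\|_X$, $\ \|\D F\|_\bX\les\|F\|_{L^1_tH^L}$, and $\sup_t\|u(t)\|_X\les\|u\|_\bX$.

(A4) If the functions $u_j\in\bX$ have bounded spectra, then
\begin{align}
\|\D(u_1\overline{u}_2u_3)\|_\bX&\les\|u_1\|_\bX\|u_2\|_\bX\|u_3\|_\bX,\label{cubic}\\
\|\D\NN(P_{N_1}u_1,\ldots,P_{N_{n-1}}u_{n-1},u_n)\|_\bX&\les\|u_n\|_\bX\prod_{j<n}N_j^{1/2}\|P_{N_j}u_j\|_\bX.\label{deriv}
\end{align}
\end{definition}

In the next two lemmas $(X,\bX)$ is $q$-admissible.

\begin{lemma}\label{tame}
If $\alpha>0$, $f,g\in H^\infty$ and $u_j\in C([0,\infty):H^\infty)$, then
\begin{align}
\|gf\|_{X^\alpha}&\les[g]\|f\|_{X^\alpha}+\min\big\{\|g\|_{X^\alpha}\|f\|_{X^1},\|g\|_{X^{\alpha+1}}\|f\|_X\big\},\label{t1}\\
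\|\D(u_1\overline u_2u_3)\|_{\bX^\alpha}&\les\sum_i\|u_i\|_{\bX^\alpha}\prod_{j\ne i}\|u_j\|_\bX,\label{t2}\\
\|\D\NN(u_1,\ldots,u_n)\|_{\bX}&\les\|u_n\|_\bX\prod_{j<n}\|u_j\|_{\bX^{1/2}},\label{t3}\\
\|\D\NN(u_1,\ldots,u_n)\|_{\bX^\alpha}&\les\sum_i\|u_i\|_{\bX^\alpha}\prod_{j\ne i}\|u_j\|_{\bX^{1/2}}.\label{t4}
\end{align}
The bound \eqref{cubic} also holds for such $u_j$.
\end{lemma}

\begin{proof}
By (A1) and (A3) we may replace $u_j$ with $P_{\le M}u_j$ and let $M\to\infty$ at the end. This extends \eqref{cubic}, and summing \eqref{deriv} gives \eqref{t3}. For the other bounds, write the product as a sum over $N$ of terms in which one factor is projected by $P_N$ and the others by $P_{\le N}$ or $P_{\le N}-P_N$. Such a term has spectrum in $B(0,CN)$, so its $X^\alpha$ or $\bX^\alpha$ norm is at most $CN^\alpha$ times its $X$ or $\bX$ norm. Now \eqref{t2} follows from \eqref{cubic}, and \eqref{t4} follows from \eqref{t3}. For \eqref{t1} use (A2) and $[f]\les\|f\|_{X^1}$. When $P_N$ falls on $g$, either factor may be taken as the multiplier in (A2), which gives the minimum.
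\end{proof}

We use frequency envelopes, in the sense of Tao. An \emph{envelope} is a function $c:[0,\infty)\to(0,\infty)$ with $c(h)\le2^{|h-h'|/4}c(h')$. We write $\|c\|$ for the $\ell^q$ norm of $(c(k))_{k=0}^\infty$. Then $\sup c+\|c\|_{L^2(dh)}\les\|c\|$. To $0\ne f\in\XX$ we associate
\[
c_f(h)=\sum_{k\geq0}2^{-|h-k|/4}\,2^k\|P_{2^k}f\|_X,\qquad\|c_f\|\approx\|f\|_\XX.
\]
For $\alpha\in\{2,3\}$ and $h\geq0$ let $|F|_{h,\alpha}=2^h\|F\|_X+2^{(1-\alpha)h}\|F\|_{X^\alpha}$. Splitting at frequency $2^h$, and then using (A2) and \eqref{t1}, we get
\begin{equation}\label{hnorm}
\begin{split}
\|F\|_{X^\beta}&\les2^{(\beta-1)h}|F|_{h,\alpha}\qquad(0<\beta\le\alpha),\\
|gF|_{h,\alpha}&\les\big([g]+2^{(1-\alpha)h}\|g\|_{X^\alpha}\big)|F|_{h,\alpha}.
\end{split}
\end{equation}

\begin{lemma}\label{ode}
Let $\alpha\in\{2,3\}$, let $\mathcal P$ be a matrix of polynomials, and let $c$ be an envelope with $\|c\|$ sufficiently small.

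(a) Let $g(h)$ be vector-valued, with $g(0)$ constant, $g-g(0)\in C^1([0,H]:H^\infty)$ and $|g|\les1$. Assume that $\partial_hg=\mathcal P(g)G$ and $|G(h)|_{h,\alpha}\les c(h)$. Then $\widetilde g=g-g(0)$ satisfies
\begin{equation}\label{odeb}
|\partial_h\widetilde g|_{h,\alpha}\les c(h),\qquad\|\widetilde g(h)\|_{X^\beta}\les2^{(\beta-1)h}c(h),\qquad2^k\|P_{2^k}\widetilde g(h)\|_X\les c(k),
\end{equation}
for $3/2\le\beta\le\alpha$ and $k\geq 0$, uniformly in $H$.

(b) Assume $\XX\hookrightarrow L^\infty$, and let $(g',G')$ be a second such pair with $g'(0)=g(0)$. Assume $|G-G'|_{h,\alpha}\les\widetilde c(h)$, where $\widetilde c$ is an envelope with $\|\widetilde c\|\les\delta$ and $\delta c\le\widetilde c$. Then \eqref{odeb} holds with $g-g'$ and $\widetilde c$ in place of $\widetilde g$ and $c$.
\end{lemma}

\begin{proof}
The first bound in \eqref{odeb} implies the other two by integration in $h$. For the second use \eqref{hnorm}. For the third use $2^k\|P_{2^k}F\|_X\les2^{-|h-k|}|F|_{h,\alpha}$.

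As long as $\|\widetilde g\|_\XX+2^{(1-\alpha)h}\|\widetilde g\|_{X^\alpha}\le1$, the first bound follows from the equation and \eqref{hnorm}. The other two then show that this quantity is $\les\|c\|$. Part (a) follows by continuity.

For (b), let $E=\sup_h\big(\|g-g'\|_\XX+2^{(1-\alpha)h}\|g-g'\|_{X^\alpha}\big)$. Subtracting the equations and using \eqref{hnorm}, we get $|\partial_h(g-g')|_{h,\alpha}\les\widetilde c(h)+Ec(h)$. Integration gives $E\les\delta+\|c\|E$. Thus $E\les\delta$ and $Ec\les\widetilde c$.
\end{proof}

We recall the classical local theory; see \cite{SSB} and \cite[Section 1.3]{LG}. For $s_0\in H^\infty_Q$ there is a unique maximal solution $s\in C([0,T^*):H_Q^\infty)$. One sufficiently high Sobolev norm of $s_0-Q$ controls a time of existence, and the same norm of $s-Q$ up to that time. On any bounded time interval, each high Sobolev norm of $s-Q$ is bounded in terms of its initial value, the length of the interval, and $\sup|\nabla s|$. In particular, the solution continues as long as $\nabla s$ stays bounded. We denote the linearized operator by
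\[
\LL_sZ=\partial_tZ-s\times\Delta Z-Z\times\Delta s.
\]

\begin{lemma}\label{param}
Let $h\mapsto s_0^h\in H^\infty_Q$ be a smooth path on a compact interval. Assume that the solutions $s^h$ exist on $[0,T]$ and are uniformly bounded in $H^\infty_Q$. Then $h\mapsto s^h-Q$ is $C^1$ with values in $C^1([0,T]:H^\infty)$, and $\LL_{s^h}\partial_hs^h=0$.
\end{lemma}

\begin{proof}
Let $s,s'$ belong to the family and assume $\partial_tZ-s'\times\Delta Z-Z\times\Delta s=F$. Pairing with $Z-\Delta Z$ and integrating by parts gives $\|Z\|_{L^\infty_tH^1}\les\|Z(0)\|_{H^1}+\|F\|_{L^1_tH^1}$. The difference $Z_a=s^{h+a}-s^h$ solves such an equation with $F=0$. Hence it is $O(|a|)$ in $H^1$ and, by interpolation, $O(|a|^{9/10})$ in every $H^L$. Therefore $\LL_{s^h}Z_a=Z_a\times\Delta Z_a=O(|a|^{9/5})$.

If $|a'|\approx|a|$, it follows that $Z_a/a-Z_{a'}/a'$ is $O(|a|^{4/5})$ in $H^1$, and so $O(|a|^{1/2})$ in every $H^L$. Summing over dyadic $a$, we see that the difference quotients converge in $C([0,T]:H^\infty)$, uniformly in $h$. The equation gives the same for their time derivatives.
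\end{proof}

\section{Proof of Theorems \ref{Main1} and \ref{Main2}}\label{proof}

Both theorems follow from one general statement.

\begin{proposition}\label{abstract}
Let $(X,\bX)$ be $q$-admissible and let $\epsilon_1$ be sufficiently small. If $s_0\in H^\infty_Q$ and $\|s_0-Q\|_\XX<\epsilon_1$, then the solution of \eqref{SM} is global, and
\begin{equation}\label{env}
\sup_t2^k\|P_{2^k}(s(t)-Q)\|_X\les c_{s_0-Q}(k).
\end{equation}
Two such solutions satisfy $\sup_t\|s(t)-s'(t)\|_X\les\|s_0-s_0'\|_X$. If $\XX\hookrightarrow L^\infty$, they satisfy the same bound in $\XX$. The solution map extends uniquely to a continuous map, with values in $Q+C_b(\R:\XX)$, on the set of all $s_0:\R^d\to\Sp^2$ with $s_0-Q\in L^2$ and $\|s_0-Q\|_\XX<\epsilon_1$, equipped with the metric of $\XX$.
\end{proposition}

\begin{proof}
Since $-s(x,-t)$ is also a solution, it suffices to consider $t\geq0$.

\textbf{Step 1: a path of data.} More generally, let $y=Q+f$ take values in $\R^3$, with $3/4\le|y|\le5/4$, $f\in L^2$, and $\epsilon=\|f\|_\XX>0$ small. Put $c=c_f$. Fix a smooth increasing function $\vartheta$ with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta=1$ on $[1,\infty)$, and define
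\[
y^h=Q+\sum_{k\geq0}\vartheta(h-k)P_{2^k}f,\qquad h\geq0.
\]
Then $y^0=Q$ and $|\partial_hy^h|_{h,3}\les c(h)$. By (A1),
\[
\|f\|_{BMO}\les\Big(\sum_N\|P_Nf\|_{L^\infty}^2\Big)^{1/2}\les\epsilon.
\]
Hence each value of $Q+P_{\le N}f$ is within $C\epsilon$ of the essential range of $y$, and $1/2\le|y^h|\le2$.

Let $\rho=1/|y^h|$ and $s_0^h=\rho y^h$. Fix a unit vector $v_Q\perp Q$, and define $e=v+iw$ by parallel transport along $s=s_0^h$:
\begin{equation}\label{transport}
\partial_he=-(e\cdot\partial_hs)s,\qquad e|_{h=0}=v_Q+iQ\times v_Q.
\end{equation}
Then $v$ is a unit tangent vector at $s$, and $w=s\times v$. Since $\partial_h\rho=-\rho^3y^h\cdot\partial_hy^h$, Lemma \ref{ode}(a) applies to $g=(y^h,\rho,s_0^h,v,w)$, with $G=\partial_hy^h$ and $\alpha=3$. By \eqref{odeb}, the maps $s_0^h\in H^\infty_Q$ are Cauchy in $X$ as $h\to\infty$ and have a common envelope. Thus
\begin{equation}\label{density}
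\big\|s_0^h-y/|y|\big\|_\XX\to0,\qquad\big\|y/|y|-Q\big\|_\XX\les\epsilon.
\end{equation}

When $f\in H^\infty$ we stop the path at $H=n+1$, by replacing $P_{2^n}f$ with $\sum_{k\geq n}P_{2^k}f$ and omitting the later terms. For all large $n$ the bound on $\partial_hy^h$ is unaffected, because $c(n)\geq2^{-n/4}c(0)$. We now take $y=s_0\in H^\infty_Q$, so that $s_0^0=Q$ and $s_0^H=s_0$. By \eqref{odeb}, \eqref{hnorm}, \eqref{t1}, (A1) and (A2), the functions $\phi=e\cdot\partial_hs_0^h$ and $\psi=e\cdot\nabla s_0^h$ satisfy, for $\alpha\in\{1/2,2\}$,
\begin{equation}\label{data}
\|\psi\|_X\les\epsilon,\qquad\|2^h\phi\|_X\les c(h),\qquad\|\psi\|_{X^\alpha}+\|2^h\phi\|_{X^\alpha}\les2^{\alpha h}c(h).
\end{equation}

\textbf{Step 2: the gauge.} Let $s^h$ be the solution with data $s_0^h$. Let $T^*>0$ be the supremum of the times $T$ for which this family satisfies the hypothesis of Lemma \ref{param}, and let $T<T^*$. As $s^0\equiv Q$, we can define $e$ by \eqref{transport} at every $(x,t)$. For $a\in\{1,\ldots,d,t,h\}$ put
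\[
\psi_a=e\cdot\partial_as,\qquad A_a=w\cdot\partial_av,\qquad D_a=\partial_a+iA_a,
\]
and write $\phi=\psi_h$, $\psi=(\psi_1,\ldots,\psi_d)$. We use the standard identities, valid in any frame (compare \cite{BIKT}),
\[
\partial_aA_b-\partial_bA_a=\im(\psi_a\overline\psi_b),\qquad\psi_t=iD_l\psi_l.
\]
Moreover, if $Z$ is tangent along $s$ and $\Psi=e\cdot Z$, then $Z=\re(\Psi\overline e)$, the field $\LL_sZ$ is tangent, and
\begin{equation}\label{cov}
e\cdot\LL_sZ=D_t\Psi-iD_lD_l\Psi+\im(\Psi\overline\psi_l)\psi_l.
\end{equation}
Therefore $\phi$ and $\psi_1,\ldots,\psi_d$ all solve
\begin{equation}\label{lin}
(\partial_t-i\Delta)\Psi=-2A_l\partial_l\Psi-(\partial_lA_l)\Psi-i(A_t+A_lA_l)\Psi-\im(\Psi\overline\psi_l)\psi_l.
\end{equation}
In our frame $A_h=0$, and the other coefficients vanish at $h=0$. Hence
\[
A_l=\int_0^h\im(\phi\overline\psi_l)\,dh',\qquad A_t=\int_0^h\im\big(\phi\,\overline{(i\partial_l\psi_l-A_l\psi_l)}\big)\,dh'.
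\]
Apart from its last term, the right-hand side of \eqref{lin} is thus a linear combination of integrals, over $h',h''\le h$, of
\[
\NN(\phi^{h'},\psi^{h'},\Psi)\qquad\text{and}\qquad\NN(\phi^{h'},\psi^{h'},\phi^{h''},\psi^{h''},\Psi).
\]

\textbf{Step 3: a priori bounds.} We continue each solution of \eqref{lin} past time $T$ as a free wave. It then equals $W(t)\Psi(0)+\D F$, where $F$ is the right-hand side of \eqref{lin}. Let $\Lambda=\Lambda(T)$ be the least number such that, for $h\in[0,H]$ and $\alpha\in\{1/2,2\}$,
\begin{equation}\label{boot}
\|\psi\|_\bX\le\Lambda\epsilon,\qquad\|2^h\phi\|_\bX\le\Lambda c(h),\qquad\|\psi\|_{\bX^\alpha}+\|2^h\phi\|_{\bX^\alpha}\le\Lambda2^{\alpha h}c(h).
\end{equation}
By (A3) and \eqref{data}, $\Lambda$ is continuous on $[0,T^*)$ and $\Lambda(0)\les1$. Since $\int c^2\les\epsilon^2$,
\begin{equation}\label{integral}
\int_0^h\big(\|\phi\|_{\bX^\alpha}\|\psi\|_{\bX^{1/2}}+\|\phi\|_{\bX^{1/2}}\|\psi\|_{\bX^\alpha}\big)\,dh'\les(\Lambda\epsilon)^22^{(\alpha-1/2)h}.
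\end{equation}
Assume $\Lambda\epsilon\le1$. By Lemma \ref{tame} and \eqref{integral}, any $H^\infty$ solution of \eqref{lin} at level $h$ satisfies
\begin{align}
\|\Psi\|_\bX&\les\|\Psi(0)\|_X+(\Lambda\epsilon)^2\|\Psi\|_\bX,\label{lin0}\\
\|\Psi\|_{\bX^\alpha}&\les\|\Psi(0)\|_{X^\alpha}+(\Lambda\epsilon)^2\big(\|\Psi\|_{\bX^\alpha}+2^{(\alpha-\frac12)h}\|\Psi\|_{\bX^{1/2}}\big)+\Lambda^2\epsilon\,2^{\alpha h}c(h)\|\Psi\|_\bX.\notag
\end{align}
Taking $\Psi=\psi_l$ and $\Psi=2^h\phi$, we obtain $\Lambda\les1+\Lambda^3\epsilon^2$. By continuity, $\Lambda\les1$ on $[0,T^*)$.

\textbf{Step 4: global existence.} We now have $\|\nabla s^h(t)\|_{L^\infty}\les\|\psi(t)\|_{X^2}\les2^{2H}$ for all $t<T^*$ and all $h$. The local theory gives $T^*=\infty$. For fixed $t$,
\[
\partial_hs=\re(\phi\overline e),\qquad\partial_he=-\phi s,\qquad|\phi(t)|_{h,2}\les c(h).
\]
Lemma \ref{ode}(a), with $\alpha=2$, gives \eqref{env}. It also shows that multiplication by $e(t)$ is bounded on $X$, and that
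\begin{equation}\label{tail}
\sup_t\|s(t)-s^h(t)\|_X\les2^{-h}\epsilon.
\end{equation}
Together with \eqref{lin0}, the bound for $e$ shows that every tangent $H^\infty$ solution of $\LL_sZ=0$ satisfies
\begin{equation}\label{Zbound}
\sup_t\|Z(t)\|_X\les\|Z(0)\|_X.
\end{equation}

\textbf{Step 5: the Lipschitz bound in $X$.} Let $\delta=\|s_0-s_0'\|_X\les\epsilon_1$, and choose an integer $h\geq0$ with $2^h\delta\approx\epsilon_1$. Construct the paths of Step 1 for both data, with $n>h$. By (A1), $\|y^h-y'^h\|_{L^\infty}\les\epsilon_1$. So Step 1 applies to $y_\tau=(1-\tau)y^h+\tau y'^h$ for $\tau\in[0,1]$. Its bounds and (A2) give
\[
\big\|y_\tau/|y_\tau|-Q\big\|_\XX\les\epsilon_1,\qquad\big\|\partial_\tau(y_\tau/|y_\tau|)\big\|_X\les\delta.
\]
Steps 2--4 apply to the data $y_\tau/|y_\tau|$, with a value of $n$ that is locally uniform in $\tau$. (If one of these data equals $Q$, add $\epsilon_12^{-h/4}$ to the envelopes and take $\epsilon\approx\epsilon_1$.) By Lemma \ref{param} and \eqref{Zbound}, integration in $\tau$ yields $\|s^h(t)-s'^h(t)\|_X\les\delta$. The claim follows from \eqref{tail}.

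\textbf{Step 6: the Lipschitz bound in $\XX$.} Assume $\XX\hookrightarrow L^\infty$. Now let
\[
c=c_{s_0-Q}+c_{s_0'-Q},\qquad\epsilon=\|c\|,\qquad\delta=\|s_0-s_0'\|_\XX,\qquad\widetilde c=c_{s_0-s_0'}+\delta c,
\]
and use the same large $n$ for both data. By Lemma \ref{ode}(b), \eqref{hnorm} and \eqref{t1}, the differences $\phi-\phi'$ and $\psi-\psi'$ satisfy \eqref{data} at $t=0$, with $(\delta,\widetilde c)$ in place of $(\epsilon,c)$. Let $\widetilde\Lambda<\infty$ be the best constant in the corresponding version of \eqref{boot}.

When we subtract the equations \eqref{lin}, each term contains exactly one difference. If it occurs in \eqref{integral}, that integral is $\les\widetilde\Lambda\epsilon\delta\,2^{(\alpha-1/2)h}$. Since $\delta c\le\widetilde c$, the estimates of Step 3 give $\widetilde\Lambda\les1+\epsilon\widetilde\Lambda$. Thus $|(\phi-\phi')(t)|_{h,2}\les\widetilde c(h)$, and Lemma \ref{ode}(b) gives $\|s(t)-s'(t)\|_\XX\les\delta$.

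\textbf{Step 7: rough data.} Smooth data are dense, by \eqref{density}. If a sequence of smooth data converges in $\XX$, then its envelopes converge in $\ell^q$. By \eqref{env}, the high frequencies of the solutions are uniformly small in $\XX$. By Step 5, their low frequencies converge uniformly in $t$. So the solutions converge in $Q+C_b(\R:\XX)$, which gives the continuous extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
By Proposition \ref{Madm} we may take $X=M^{\sigma-1}_{2,q}$. Then $\XX=M^\sigma_{2,q}\hookrightarrow L^2\cap L^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
By Proposition \ref{Kadm} we may take $X=K$. Then $\|f\|_\XX\approx\|f\|_K+\|f\|_{\dot K^1_q}$, and this is finite if $f\in L^2\cap\dot K^1_q$. Moreover,
\[
\|f(\lambda\,\cdot)\|_\XX\approx\lambda^{-1}\|f\|_K+\|f\|_{\dot K^1_q},\qquad\lambda\in2^\Z.
\]
We apply Proposition \ref{abstract} to $s(\lambda x,\lambda^2t)$ with $\lambda$ large. This gives global existence, the Lipschitz bound in $K$, and the extension. Letting $\lambda\to\infty$ gives the bounds in $\dot K^1_q$.

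By \eqref{L2d} below, $\XX\hookrightarrow B^{1/2}_{2d,2}\hookrightarrow H^{1/2}_{\rm loc}$. The expression $s\times\nabla s$ is continuous from $H^{1/2}_{\rm loc}$ to distributions. So the equation and the constraint $|s|=1$ pass to the limit.

For (c), let $\varphi\ne0$ be a real Schwartz function with spectrum in $B(0,1)$. For $N=4^k$ put
\[
f_N=N^{-1}\varphi(x)\sum_{j=1}^{\sqrt N}\cos\big((N+j\sqrt N)x_1\big),\qquad f=\eta\sum_{k\geq2}k^{-2}f_{4^k},
\]
with $\eta>0$ small. Decompose $Nf_N$ using unit balls. Then $m(\zeta,r)=0$ for $r<1$, and $m(\zeta,r)\les\min(1+r/\sqrt N,\sqrt N)$ for $r\geq1$. Hence $\|Nf_N\|_K\les1$ and $[f]\les\eta$. By \eqref{density}, $s_0=(Q+fv_Q)/\sqrt{1+f^2}$ belongs to $\mathcal B_q(\epsilon_0)$.

If $0\ne\theta\in C_c^\infty$, then $\theta\varphi\ne0$, because $\varphi$ is analytic. The $\sqrt N$ frequencies in $f_N$ are $\sqrt N$-separated, so $\|\theta f\|_{H^\sigma}\geq c_\theta\eta k^{-2}N^{\sigma-3/4}$ for all large $k$. Thus $f$ is nowhere locally in $H^\sigma$ if $\sigma>3/4$. Since $f=(s_0\cdot v_Q)/(s_0\cdot Q)$, the same is true of $s_0$.
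\end{proof}

\section{Maximal function and local smoothing estimates}\label{maxsmo}

For $\zeta\in\R^d$ and $\omega\in\Sp^{d-1}$ define
\[
\|u\|_{L^{p_1,p_2}_{\zeta,\omega}}=\big\|u(y\omega+x'+2t\zeta,t)\big\|_{L^{p_1}_yL^{p_2}_{x',t}},\qquad y\in\R,\ x'\in\omega^\perp.
\]
We use three known estimates for free waves:
\begin{align}
\|W(t)f\|_{L^{2,\infty}_{\zeta,\omega}}&\les\mu^{\frac{d-1}2}\|f\|_{L^2}&&\text{if $f$ has spectrum in }B(\zeta,\mu),\label{max}\\
\|W(t)f\|_{L^{\infty,2}_{\zeta,\omega}}&\les R^{-1/2}\|f\|_{L^2}&&\text{if $(\xi-\zeta)\cdot\omega\geq R$ on the spectrum of $f$},\label{smooth}\\
\|W(t)f\|_{L^{p_1}_tL^{p_2}_x}&\les\|f\|_{L^2}&&\text{if }2/p_1+d/p_2=d/2,\ p_1\geq2.\label{str}
\end{align}
The first two are proved in \cite[Section 4]{IK} for $\zeta=0$ (the second is Plancherel's theorem), and the general case follows by a Galilean transformation. For the third see \cite{KT}. All the exponents are at least $2$. By Minkowski's inequality, the estimates therefore hold for functions with values in a separable Hilbert space.

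Given a ball $B$ and a function $u$ on $\R^d\times[0,\infty)$, let
\[
|u|_B=\inf\big\{\|\mathbf f\|_{L^2}:\ \mathbf f\text{ has spectrum in }B,\ |u(x,t)|\le|W(t)\mathbf f(x)|\text{ for all }x,t\big\},
\]
where $\mathbf f$ may take values in any separable Hilbert space. If the functions $\mathbf f_y$ have spectra in $B$, then
\begin{equation}\label{super}
|u|\le\int|W(t)\mathbf f_y|\,d\nu(y)\quad\text{implies}\quad|u|_B\le M:=\int\|\mathbf f_y\|_{L^2}\,d\nu(y).
\end{equation}
Indeed, by the Cauchy--Schwarz inequality we can take $\mathbf f=(M^{1/2}\|\mathbf f_y\|_{L^2}^{-1/2}\mathbf f_y)_y$, regarded as an $L^2(\nu)$-valued function. Let $S$ be the space of $u\in C_b([0,\infty):L^2)$ for which
\[
\|u\|_S=\sup_B|P_Bu|_{4B}<\infty.
\]

Letting $B$ increase to $\R^d$, we see that $\|u\|_S$ controls the norms in \eqref{str}. By \eqref{super}, $S$ is a Banach space on which convolution in $x$ with an $L^1$ kernel is bounded, and
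\begin{equation}\label{Slin}
\|W(t)f\|_S\le\|f\|_{L^2},\qquad\|\D F\|_S\le\|F\|_{L^1_tL^2_x}.
\end{equation}
If $u$ has spectrum in $B=B(\zeta,\mu)$, then $u=P_Bu$. So \eqref{max}, \eqref{str} and Bernstein's inequality give
\begin{equation}\label{Smax}
\|u\|_{L^{2,\infty}_{\zeta,\omega}}+\|u\|_{L^4_tL^\infty_x}+\mu^{1/2}\|u\|_{L^2_tL^\infty_x}\les\mu^{\frac{d-1}2}\|u\|_S.
\end{equation}
Suppose also that $u'$ has spectrum in $B(\zeta',\mu')$, with $|\zeta-\zeta'|\geq10\max(\mu,\mu')$. Using \eqref{max} for the smaller ball and \eqref{smooth} for the other, with $\omega$ parallel to $\zeta-\zeta'$, we get
\begin{equation}\label{bil}
\|uu'\|_{L^2_{x,t}}\les|\zeta-\zeta'|^{-1/2}\min(\mu,\mu')^{\frac{d-1}2}\|u\|_S\|u'\|_S.
\end{equation}

\begin{lemma}\label{lateral}
If $F\in C([0,T]:L^2)$ has spectrum in $B(\xi_0,\mu)$ and $R=(\xi_0-\zeta)\cdot\omega\geq100\mu$, then
\[
\|\D F\|_S\les R^{-1/2}\|F\|_{L^{1,2}_{\zeta,\omega}}.
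\]
\end{lemma}

\begin{proof}
It suffices to prove, under the weaker assumption $R\geq10\mu$, that
\begin{equation}\label{dom}
|\D F|_{B(\xi_0,2\mu)}\les R^{-1/2}\|F\|_{L^{1,2}_{\zeta,\omega}}.
\end{equation}
Indeed, let $B=B(\eta,r)$ with $P_BF\ne0$. If $r\geq2\mu$, then $B(\xi_0,2\mu)\subset4B$, and we apply \eqref{dom} to $P_BF$. If $r<2\mu$, we apply it to $P_BF$ with $B(\eta,2r)$ in place of $B(\xi_0,\mu)$.

By a Galilean transformation, a dilation and a rotation, assume that $\xi_0=0$, $\mu=1$, and $\omega$ is the first coordinate vector. Let $\ell(x,t)=x_1+2Rt$. Extend $F$ by $0$ outside $[0,T]$, and write $F=\int F\nu_y\,dy$, where $\nu_y$ is the measure $dx'dt$ on the hyperplane $\{\ell=y\}$. Then $\|F\|_{L^{1,2}_{\zeta,\omega}}=\int\|F\|_{L^2(\nu_y)}\,dy$.

Let $k(\cdot,t)=W(t)\FF^{-1}\chi$ and $k'=(\mathbf 1_{t>0}-\mathbf 1_{\ell>0})k$. With convolutions taken in $(x,t)$,
\[
\D F=(\mathbf 1_{t>0}k)*F=\int\mathbf 1_{\ell>y}\,\big(k*(F\nu_y)\big)\,dy+\int k'*(F\nu_y)\,dy.
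\]
The function $k*(F\nu_y)$ is a free wave with spectrum in $B(0,2)$. By the dual of \eqref{smooth}, its $L^2_x$ norm is $\les R^{-1/2}\|F\|_{L^2(\nu_y)}$. So \eqref{super} handles the first integral.

On the support of $k'$ we have $|x_1|\geq2R|t|\geq20|t|$. Integration by parts in $\xi$ gives $|k'|\les\langle x\rangle^{-2d}\langle Rt\rangle^{-2d}$, and in particular $|k'|*\nu_y\les R^{-1}$. Let $\Omega=\langle x\rangle^{-2d}\langle t\rangle^{-2d}$. Since $|k|\gtrsim1$ near the origin, $|k'|\les\Omega\les|k|^2*\Omega$. By the Cauchy--Schwarz inequality,
\[
|k'*(F\nu_y)|^2\les R^{-1}\,|k|^2*G_y,\qquad G_y=\Omega*(|F|^2\nu_y),\qquad\|G_y\|_{L^1}\les\|F\|^2_{L^2(\nu_y)}.
\]
Every space-time translate of $k$ is a free wave with spectrum in $B(0,2)$. So $|k|^2*G_y$ is the squared modulus of the $L^2(\R^{d+1})$-valued free wave $\big(G_y(p)^{1/2}k(\cdot-p)\big)_{p}$, whose norm is $\les\|F\|_{L^2(\nu_y)}$. Another application of \eqref{super} proves \eqref{dom}.
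\end{proof}

\section{Dyadic trilinear estimates}\label{trilin}

We split the product $u_1\overline u_2u_3$ according to the diameter of the set of interacting frequencies. For $R\in2^\Z$ let $T_{\le R}(u_1,u_2,u_3)$ be this product with the multiplier $\chi\big((\eta_1-\eta_2,\eta_3-\eta_2)/R\big)$ inserted. Here $\eta_j$ is the frequency of $u_j$, and $\chi$ is regarded as a radial function on $\R^{2d}$. Let $T_R=T_{\le R}-T_{\le R/2}$. For a fixed Schwartz function $\Gamma$,
\begin{equation}\label{TR}
T_R(u_1,u_2,u_3)(x)=R^{2d}\iint\Gamma(Ry,Rz)\,u_1(x-y)\overline u_2(x-y-z)u_3(x-z)\,dydz.
\end{equation}
For $L^2$ functions with bounded spectra, $u_1\overline u_2u_3=\sum_RT_R$. In $T_R$ and $T_{\le R}$, any two of the frequencies $\eta_1,\eta_2,\eta_3$ and $\eta_1-\eta_2+\eta_3$ differ by at most $3R$.

\begin{lemma}\label{hls}
We have
\[
\Big\|\sum_{R\in2^\Z}R^{2-d}|T_R(u_1,u_2,u_3)|\Big\|_{L^1_tL^2_x}\les\prod_{j=1}^3\|u_j\|_S.
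\]
In particular, $\|\D T_R\|_S+\|\D T_{\le R}\|_S\les R^{d-2}\prod_j\|u_j\|_S$.
\end{lemma}

\begin{proof}
Let $\Omega_R(x)=R^d\langle Rx\rangle^{-2d}$. We have $|\Gamma(y,z)|\les\Omega_1(y)\Omega_1(z)\Omega_1(y+z)$. The Cauchy--Schwarz inequality, first in $y$ and then in $z$, gives $|T_R|\les\prod_j(\Omega_R*|u_j|^2)^{1/2}$. Put $a=2(d-2)/3$. Since $\sum_RR^{-a}\Omega_R\les|x|^{a-d}$,
\[
\sum_RR^{2-d}|T_R|\les\prod_j\big(|x|^{a-d}*|u_j|^2\big)^{1/2}.
\]
By the Hardy--Littlewood--Sobolev inequality, the $L^6_x$ norm of the $j$-th factor is $\les\|u_j\|_{L^p_x}$, where $p=6d/(3d-4)$. The pair $(3,p)$ is allowed in \eqref{str}.
\end{proof}

\begin{lemma}\label{tri}
Let $u_j\in S$ have spectra in $B(\xi_j,\mu_j)$, $j=1,2,3$, and let $\mu\le\mu'$ be the two smallest radii. Then
\[
\|\D T_R(u_1,u_2,u_3)\|_S\les R^{-1}\big(\min(\mu,R)\min(\mu',R)\big)^{\frac{d-1}2}\prod_{j=1}^3\|u_j\|_S.
\]
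\end{lemma}

\begin{proof}
If $\mu>R$ this is Lemma \ref{hls}. If $\mu\le R$, only frequencies within $4R$ of the center of the smallest ball contribute. After splitting each factor into $O(1)$ parts, we may therefore assume that all $\mu_j\le2^{-20}R$.

Put $a=\xi_1-\xi_2$, $b=\xi_3-\xi_2$ and $\xi_4=\xi_1-\xi_2+\xi_3$. We may assume $\max(|a|,|b|)\geq R/5$, since otherwise $T_R=0$. There are three ways to divide $\xi_1,\ldots,\xi_4$ into two pairs. The distances within the pairs are
\[
(|a|,|a|),\qquad(|b|,|b|),\qquad(|a-b|,|a+b|).
\]
For at least two of these divisions both distances are $\geq R/10$. So we can write $\{1,2,3\}=\{i,j,k\}$ in such a way that $|\xi_4-\xi_i|\geq R/10$, $|\xi_j-\xi_k|\geq R/10$, and $\mu_k$ is the largest radius. Let $\omega$ be the direction of $\xi_4-\xi_i$. By \eqref{Smax} and \eqref{bil},
\[
\|u_iu_ju_k\|_{L^{1,2}_{\xi_i,\omega}}\le\|u_i\|_{L^{2,\infty}_{\xi_i,\omega}}\|u_ju_k\|_{L^2_{x,t}}\les R^{-1/2}(\mu_i\mu_j)^{\frac{d-1}2}\|u_1\|_S\|u_2\|_S\|u_3\|_S.
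\]
This bound is unchanged if the factors are translated in $x$. By \eqref{TR} it holds for $T_R$, whose spectrum lies in $B(\xi_4,3\cdot2^{-20}R)$. We conclude with Lemma \ref{lateral}, taking $\zeta=\xi_i$.
\end{proof}

The quintic terms need only \eqref{Smax}. If $u_1,\ldots,u_4$ have spectra in balls of radii $\mu_1,\ldots,\mu_4$, then
\begin{equation}\label{quintic}
\|u_1\cdots u_5\|_{L^1_tL^2_x}\les(\mu_1\cdots\mu_4)^{\frac{d-1}2}\prod_{j=1}^5\|u_j\|_S.
\end{equation}

\section{Multilinear estimates, I: the space $K$}\label{multi1}

Define $\bK$ in the same way as $K$, with pieces $a_j\in S$ of weight $\mu_j^{(d-1)/2}\|a_j\|_S$.

\begin{proposition}\label{Kadm}
The pair $(K,\bK)$ is $q$-admissible for every $q\in[1,2]$.
\end{proposition}

It suffices to take $q=2$. We begin with three observations, valid for both $K$ and $\bK$.

\emph{Moving the balls.} The size of a union of families of pieces is at most the sum of their sizes. The size does not increase if all balls undergo the same translation or reflection, if balls are enlarged while the weights are kept, or if weights are decreased.

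\emph{Balls that meet a given ball.} Let
\[
m^*(\zeta,r)=\sum_{B_j\cap B(\zeta,r)\ne\emptyset}\min(1,r/\mu_j)^{\frac{d-1}2}m_j.
\]
If $B_j$ occurs in this sum and $\max(\mu_j,r)\le\rho$, then $B_j\subset B(\zeta,4\rho)$. Hence
\[
r^{-1/2}m^*(\zeta,r)\les\sum_{\rho\in2^\Z,\ \rho\geq r}(r/\rho)^{\frac{d-2}2}\rho^{-1/2}m(\zeta,4\rho).
\]
Since $d\geq3$, it follows that
\begin{equation}\label{shadow}
\sum_{r\in2^\Z}r^{-1}m^*(\zeta,r)^2\les\|m\|^2.
\end{equation}

\emph{Layers.} The $N$-th layer of a decomposition consists of the nonzero functions $P_Na_j$. We assign to $P_Na_j$ the ball $B_j$ if $\mu_j\le N$, and the ball $B(0,2N)$ otherwise. These balls lie in $B(0,4N)$, and for $N>1$ each of them contains a point with $|\xi|\approx N$. The total weight of the layer is $\les m^*(0,2N)\les N^{1/2}\|m\|$.

The union of all layers has size $\les\|m\|$. Indeed, each $a_j$ produces $O(1)$ pieces of the first kind. The pieces of the second kind whose balls lie in $B(\zeta,r)$ have total weight $\les\sum_{N\le r}m^*(0,2N)$, and we use \eqref{shadow}.

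\begin{proof}[Proof of (A1) and (A3)]
By Bernstein's inequality, the $L^{2d}_x$ norm of a piece is bounded by its weight. Thus
\begin{equation}\label{L2d}
\|P_Nf\|_{L^{2d}}\le\sum_j\|P_Na_j\|_{L^{2d}}\les N^{1/2}\|m\|.
\end{equation}
So any family of finite size is absolutely summable against Schwartz functions. It follows that $K\hookrightarrow\mathcal S'$, that $K$ is complete, and that $\|P_Nf\|_{L^\infty}\les N\|P_Nf\|_K$. Convolution and conjugation act on each piece separately. So do $W(t)$ and evaluation at time $t$, by \eqref{Slin}. The two bounds involving $H^L$ follow by treating $P_Nf$, or $P_N\D F$, as a single piece.

It remains to prove $\|f\|_K^2\les\sum_N\kappa_N^2$, where $\kappa_N=\|P_Nf\|_K$. The term $N=1$ can be treated separately. For $N>1$, decompose $P_Nf$ using three layers of a nearly optimal decomposition. This family has size $\les\kappa_N$ and total weight $\les N^{1/2}\kappa_N$. Fix $\zeta$. The balls $B(\zeta,r)$ with $r\le|\zeta|/2$ contain balls from only $O(1)$ of these families. For $r>|\zeta|/2$, only the families with $N\les r$ contribute, apart from $N=2$, which we also treat separately. They contribute $\les\sum_{N\les r}(N/r)^{1/2}\kappa_N$ to $r^{-1/2}m(\zeta,r)$. Taking the $\ell^2$ norm in $r$ completes the proof.
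\end{proof}

A function with bounded spectrum is the sum of finitely many layers, and this series converges absolutely in $L^{2d}_x$. This justifies the term-by-term multiplications below.

\begin{proof}[Proof of (A2)]
By approximation, assume that $f$ and $g$ have bounded spectra. Let $f=\sum a_j$, and put $\gamma_N=N\|P_Ng\|_K$. Decompose $P_Ng=\sum_\iota b_{N,\iota}$, with balls $B_{N,\iota}\subset B(0,8N)$ and weights satisfying $\sum_\iota m_{N,\iota}\les N^{-1/2}\gamma_N$. Then
\[
gf=\sum_ja_j\sum_{N\le\mu_j}P_Ng+\sum_j\sum_{N>\mu_j}\sum_\iota a_jb_{N,\iota}.
\]
The terms of the first sum have balls $B(\xi_j,3\mu_j)$ and weights $\les\|g\|_{L^\infty}m_j$, which is acceptable.

We assign to $a_jb_{N,\iota}$ the ball $B_j+B_{N,\iota}$. Estimating the factor with the smaller ball in $L^\infty$, we see that its weight is $\les\mu_j^{1/2}m_jm_{N,\iota}$. Suppose this ball lies in $B(\zeta,r)$. If $N\le r$, then $B_j\subset B(\zeta,16r)$. If $N>r$, we use instead that $B_j$ lies in a ball of radius $r$ determined by $\zeta,N,\iota$. The total weight in $B(\zeta,r)$, divided by $r^{1/2}$, is therefore at most a constant times
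\[
r^{-1/2}m(\zeta,16r)\sup_N\gamma_N+\|m\|\sum_{N>r}(r/N)^{1/2}\gamma_N.
\]
The $\ell^2_r$ norm of this expression is $\les\|m\|\|g\|_\XX$.
\end{proof}

\begin{proof}[Proof of \eqref{cubic}]
Fix decompositions of $u_1,u_2,u_3$, with systems of weights $m^1,m^2,m^3$. Consider one piece $a_j$ from each, with ball $B_j=B(\xi_j,\mu_j)$ and weight $m_j$. Let $\mu_i$ be the smallest radius, and let $R_0\in2^\Z\cap[\mu_i,2\mu_i)$. Write
\[
\D(a_1\overline a_2a_3)=\sum_{R\geq R_0}w_R,\qquad w_{R_0}=\D T_{\le R_0}(a_1,a_2,a_3),\quad w_R=\D T_R(a_1,a_2,a_3)\ \text{ for }R>R_0.
\]
If $w_R\ne0$, then all three balls meet $B(\xi_i,4R)$, which also contains the spectrum of $w_R$. We assign to $w_R$ the ball $B_1-B_2+B_3$ if $\max\mu_j\le R$, and the ball $B(\xi_i,4R)$ otherwise. By Lemmas \ref{hls} and \ref{tri}, its weight is at most
\[
CR^{-1}\prod_{j=1}^3\min(1,R/\mu_j)^{\frac{d-1}2}m_j.
\]
We estimate the total weight of the nonzero pieces $w_R$ whose balls lie in $B(\zeta,r)$.

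\textbf{Case 1:} $R\le r$. Then $B_i\subset B(\zeta,8r)$. We fix $a_i$, and sum over the other two pieces and over $R$. By \eqref{shadow} and the Cauchy--Schwarz inequality, the total is bounded by a constant times
\[
\sum_{i=1}^3\ \sum_{B_i\subset B(\zeta,8r)}m_i\sum_RR^{-1}\prod_{j\ne i}(m^j)^*(\xi_i,4R)\les\sum_{i=1}^3m^i(\zeta,8r)\prod_{j\ne i}\|m^j\|.
\]
After division by $r^{1/2}$, this has $\ell^2_r$ norm $\les\prod_j\|m^j\|$.

\textbf{Case 2:} $R>r$. The ball of $w_R$ must then be $B_1-B_2+B_3$. Hence $B_3\subset B(\zeta-\xi_1+\xi_2,r)$, all three radii are at most $r$, and $B_1,B_2\subset B(\zeta,8R)$. The total is bounded by a constant times
\[
\sum_RR^{-1}\sum_{B_1,B_2\subset B(\zeta,8R)}m_1m_2\,m^3(\zeta-\xi_1+\xi_2,r).
\]
Divide by $r^{1/2}$ and take the $\ell^2_r$ norm inside the sums. The result is at most
\[
\|m^3\|\sum_RR^{-1}m^1(\zeta,8R)\,m^2(\zeta,8R)\les\prod_j\|m^j\|.\qedhere
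\]
\end{proof}

\begin{proof}[Proof of \eqref{deriv}]
For $j<n$, the function $v_j=P_{N_j}u_j$ has a decomposition of total weight $\les N_j^{1/2}\|v_j\|_\bK$. The same holds for $N_j^{-1}\partial_lv_j$.

Let $n=5$. Fix one piece from each of $v_1,\ldots,v_4$, with weights $m_1,\ldots,m_4$, and let the fifth piece run through a decomposition of $u_5$. Assign to each output the ball $\pm B_1\pm\cdots\pm B_5$, with signs given by the conjugations. Its radius is comparable to the largest of the five radii. By \eqref{quintic}, applied with the four smallest radii, its weight is $\les m_1\cdots m_5$. The new balls arise from those of $u_5$ by a common translation, possibly a reflection, and enlargement. So these outputs form a family of size $\les m_1\cdots m_4\|u_5\|_\bK$. Summing over the four fixed pieces gives \eqref{deriv}.

Let $n=3$, and write $u_3=\sum_NP_Nu_3$. Consider first the values of $N$ with $\max(N_1,N_2,N)\le2^{10}\min(N_1,N_2)$. If there are any, the corresponding terms add up to $P_{\le M}u_3$, with $M\approx N_1\approx N_2$. The derivative then costs a factor $(N_1N_2)^{1/2}$, and we use \eqref{cubic}.

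For every other $N$, only the $O(1)$ operators $T_R$ with $R\approx\max(N_1,N_2,N)$ contribute to $\NN(v_1,v_2,P_Nu_3)$. The factor $R^{-1}$ in Lemma \ref{tri} compensates for the derivative. We can therefore argue as for $n=5$, letting the last piece run through the union of the corresponding layers of $u_3$.
\end{proof}

\section{Multilinear estimates, II: modulation spaces}\label{multi2}

Let $1\le q<2$ and $\sigma\geq\sigma_q$. Put $\beta=\sigma-1$, $\theta=2/q'$ and $\gamma=(d-1)/q'$. The hypothesis on $\sigma$ says that
\begin{equation}\label{bg}
\beta\geq0,\qquad\gamma\le\beta+1/2.
\end{equation}
Let $\Box_n$, $n\in\Z^d$, be the multipliers of a smooth partition of unity adapted to unit cubes. Define Banach spaces $S_1\subset S_2\subset C_b([0,\infty):L^2)$ by
\[
\|u\|_{S_1}=\sum_n\|\Box_nu\|_S,\qquad\|u\|_{S_2}^2=\sum_N\|P_Nu\|_S^2.
\]
Let $Y=[S_1,S_2]_\theta$ be the complex interpolation space, with $Y=S_1$ if $q=1$. We refer to \cite{BL} for multilinear interpolation and for the interpolation of vector-valued $\ell^p$ spaces. Define
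\[
X=M^\beta_{2,q},\qquad\|u\|_\bX=\big\|N^\beta\|P_Nu\|_Y\big\|_{\ell^q_N}.
\]

\begin{proposition}\label{Madm}
The pair $(X,\bX)$ is $q$-admissible, and $\XX=M^\sigma_{2,q}\hookrightarrow L^\infty$.
\end{proposition}

\begin{proof}
Let $\kappa=1/2+1/q'<1$. By \eqref{bg}, $d/q'-\beta\le\kappa$. H\"older's inequality gives
\[
\|P_Nf\|_{L^\infty}\les\|P_Nf\|_{M^0_{2,1}}\les N^\kappa\|P_Nf\|_X.
\]
This proves the embedding and the last bound in (A1). The rest of (A1) is immediate. By Young's inequality on $\Z^d$,
\[
\|(P_Ng)f\|_X\les\|P_Ng\|_{M^0_{2,1}}\|f\|_X+\|P_Ng\|_X\|P_{\le N}f\|_{M^0_{2,1}}\les N^\kappa\|P_Ng\|_X\|f\|_X,
\]
and (A2) follows by summation. Since $[M^0_{2,1},L^2]_\theta=M^0_{2,q}$, (A3) follows from \eqref{Slin}. We note that $\D$ maps $L^1_tL^2_x$ to $S_2$, by Minkowski's inequality.

We turn to (A4). Interpolation gives $\|\|P_Nu\|_Y\|_{\ell^q}\les\|u\|_Y$. So $\|u\|_\bX\les N^\beta\|u\|_Y$ if $u$ has spectrum in $B(0,CN)$. Let $v_j=P_{N_j}u_j$, and let $N_1^*\geq N_2^*\geq\cdots$ be the frequencies in decreasing order. We claim that
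\begin{equation}\label{Ycubic}
\|\D(v_1\overline v_2v_3)\|_Y\les\frac{(N_2^*N_3^*)^{\beta+1/2}}{N_1^*}\prod_j\|v_j\|_Y.
\end{equation}
When we interpolate, we insert slightly wider projections in front of the factors, so that the operators are defined on all of $S_1$ and $S_2$.

\textbf{Case 1:} $N_1^*\gg N_3^*$. Only the operators $T_R$ with $R\approx N_1^*$ contribute. By Lemma \ref{tri}, applied to unit cubes, the trilinear operator has norm $\les1/N_1^*$ on $S_1$. On $S_2$ its norm is $\les(N_2^*N_3^*)^{(d-1)/2}/N_1^*$. If $N_1^*\gg N_2^*$, this follows from Lemma \ref{tri}, because the output has frequency $\approx N_1^*$. If $N_1^*\approx N_2^*$, we estimate the product in $L^1_tL^2_x$. For this we use \eqref{bil} for the factors of highest and lowest frequency, after splitting the former into $O(1)$ parts, and the $L^2_tL^\infty_x$ bound in \eqref{Smax} for the remaining factor. By interpolation, the norm on $Y$ is $\les(N_2^*N_3^*)^\gamma/N_1^*$, and \eqref{bg} gives \eqref{Ycubic}.

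\textbf{Case 2:} $N_1^*\approx N_3^*\approx N$. In this case only, let $T_1$ stand for $T_{\le1}$. For $|\varepsilon_R|\le1$ consider the analytic family
\[
\mathcal T_z=\sum_{1\le R\les N}\varepsilon_RR^{1-(d-1)z}\,\D T_R.
\]
For $\re z=0$ it is uniformly bounded on $S_1$. Indeed, each triple of unit cubes contributes to $O(1)$ values of $R$, and Lemmas \ref{hls} and \ref{tri} supply the factor $R^{-1}$. For $\re z=1$ it is uniformly bounded on $S_2$, by Lemma \ref{hls}. Hence $\mathcal T_\theta$ is bounded on $Y$. As $(d-1)\theta=2\gamma$, the operator $\sum_R\D T_R$ has norm $\les\max_{1\le R\les N}R^{2\gamma-1}\les N^{2\beta}$ on $Y$. This proves \eqref{Ycubic}.

By \eqref{quintic}, the quintic operators have norm $\les1$ on $S_1$ and $\les(N_2^*\cdots N_5^*)^{(d-1)/2}$ on $S_2$. Their norm on $Y$ is thus $\les(N_2^*\cdots N_5^*)^{\beta+1/2}$. Altogether, for both types of $\NN$,
\begin{align*}
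\|\D(v_1\overline v_2v_3)\|_\bX&\les\frac{(N_2^*N_3^*)^{1/2}}{N_1^*}\prod_j\|v_j\|_\bX,\\
\|\D\NN(v_1,\ldots,v_n)\|_\bX&\les(N_2^*\cdots N_n^*)^{1/2}\prod_j\|v_j\|_\bX.
\end{align*}
To obtain \eqref{cubic}, we sum the terms with $N_1^*\approx N_2^*$ by the Cauchy--Schwarz inequality, using $q\le2$. The other terms have output frequency $\approx N_1^*$. We sum them first over $N_2^*,N_3^*$, and then in $\ell^q$ over $N_1^*$.

To obtain \eqref{deriv}, we sum over $N_n$. The terms with $N_n\les\max_{j<n}N_j$ are controlled by a geometric series with sum $\les\prod_{j<n}N_j^{1/2}$. The other terms have output frequency $\approx N_n$ and are summed in $\ell^q$.
\end{proof}

\section{Proof of Theorem \ref{Main3}}\label{ill}

There is one obstruction for each term in the definition of $\sigma_q$. In both, the flow multiplies a wave packet by a rapidly varying phase.

\begin{lemma}\label{chirp}
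Let $1\le q<2$ and $g\in C_c^\infty(\R^n)$. Let $\Theta$ be real and smooth, with nondegenerate Hessian at some point where $g\ne0$. Then $\|\FF(ge^{i\Lambda\Theta})\|_{L^q}\to\infty$ as $\Lambda\to\infty$.
\end{lemma}

\begin{proof}
Multiplication by a cutoff is bounded on $\FF L^q$, so we may assume that $g$ is supported near that point. By stationary phase, $F=\FF(ge^{i\Lambda\Theta})$ tends to $0$ uniformly. Its $L^2$ norm is constant, and $\|F\|_{L^2}^2\le\|F\|_{L^\infty}^{2-q}\|F\|_{L^q}^q$.
\end{proof}

Assume $Q=(0,0,1)$. In the coordinate $u=(s_1+is_2)/(1+s_3)$ the equation becomes (see \cite{IK})
\[
(i\partial_t+\Delta)u=\frac{2\overline u}{1+|u|^2}\,\partial_lu\,\partial_lu.
\]
Let $\Phi=Nx_1-N^2t$ and $\mathbf e_1=(1,0,\ldots,0)$. Let $\eta\in(0,1)$ be a small multiple of $\epsilon$.

\textbf{Case 1:} $0\le\sigma<1$. Here the packet generates the phase itself, as in the small dispersion argument of \cite{CCT}. Let $g\in C_c^\infty(\R^d)$ be nonnegative, with a nondegenerate maximum. Put
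\[
\delta=\eta N^{-\sigma},\qquad\kappa=(\delta N)^{-2},\qquad u=\delta e^{i\Phi}z(x-2Nt\mathbf e_1,\tau),\qquad\tau=t/\kappa,\qquad z(0)=g.
\]
Then $\|s_0-Q\|_{M^\sigma_{2,q}}\les\eta$, and $\kappa\to0$ as $N\to\infty$. With $\rho=(1+\delta^2|z|^2)^{-1}$,
\[
i\partial_\tau z+\kappa\Delta z=-2\rho|z|^2z+4iN^{-1}\rho|z|^2\partial_1z+2N^{-2}\rho\,\overline z\,\partial_lz\,\partial_lz.
\]

Fix $\Lambda$ and a large integer $L$. Suppose that $\|z\|_{H^L}\le M$ on an initial subinterval of $[0,\Lambda]$, and let $o(1)$ refer to $N\to\infty$ with $M$ and $\Lambda$ fixed. Then $\partial_\tau|z|^2=o(1)$ uniformly, so $|z|\le\|g\|_{L^\infty}+1$. We have $4N^{-2}\rho\re(\overline z\nabla z)=-2\kappa\nabla\rho/\rho$. Hence, for $|\alpha|\le L$, the function $Z=\partial^\alpha z$ satisfies
\[
i\partial_\tau Z+\kappa\rho^{-2}\operatorname{div}(\rho^2\nabla Z)=iV\cdot\nabla Z-2\partial^\alpha(\rho|z|^2z)+o_{L^2}(1),
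\]
where $V$ is real and is $o(1)$ in $C^1$. By Moser's inequality, $E=\sum_{|\alpha|\le L}\int\rho^2|\partial^\alpha z|^2$ satisfies $E'\le CE+o(1)$, with $C$ independent of $M$. Choosing $M$ large in terms of $\Lambda$, we conclude that for large $N$ the solution exists for $\tau\le\Lambda$ and stays bounded in $H^L$.

It follows that $i\partial_\tau z+2\rho|z|^2z\to0$ in $L^2$. Thus $z(\Lambda)\to ge^{2i\Lambda\rho_\infty g^2}$ in $L^2$, where $\rho_\infty=\lim_N(1+\delta^2g^2)^{-1}$. Since $s_1+is_2=2\rho u$, restricting to bounded neighborhoods of $N\mathbf e_1$ gives
\[
\liminf_{N\to\infty}\big\||\xi|^\sigma\FF(s_1+is_2)(\kappa\Lambda)\big\|_{L^q}\geq2\eta\big\|\FF\big(\rho_\infty ge^{2i\Lambda\rho_\infty g^2}\big)\big\|_{L^q}.
\]
By Lemma \ref{chirp}, it suffices to take first $\Lambda$ and then $N$ large.

\textbf{Case 2:} $1\le\sigma<1/2+\gamma$, where $\gamma=(d-1)/q'$. Here a fast packet crosses a thin tube and picks up the integral of the connection along its path. Line integrals of this kind go back to Mizohata's condition \cite{Mi}.

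Write $x=(x_1,x')$. Choose nonzero $g_1\in C_c^\infty((-1,1))$ and $g_2\in C_c^\infty(\R^{d-1})$ with values in $[0,1]$, where $g_2$ has a nondegenerate maximum. For $\mu\geq\Lambda\geq1$, let $\widetilde s$ be the local smooth solution whose initial stereographic coordinate is
\[
u=(\Lambda/\mu)^{1/2}e^{i\mu x_1}g,\qquad g=g_1(x_1)g_2(\mu x').
\]
Up to the factors $e^{\pm i\mu x_1}$, the components of $\widetilde s(0)-Q$ have the form $(\Lambda/\mu)^{1/2}G(x_1,\mu x')$, with $G$ in a bounded subset of $C_c^\infty$. Therefore
\begin{equation}\label{lens}
\|\widetilde s(0)-Q\|_{M^\sigma_{2,q}}\les\Lambda^{1/2}\mu^{\sigma-1/2-\gamma}.
\end{equation}
Along $\widetilde s$ we use the frame $e$ obtained by normalizing the coordinate vector fields of $u$. In this frame $A_l=-2\im(\overline u\partial_lu)/(1+|u|^2)$. At $t=0$ the coefficient $A_1$ equals $a=-2\Lambda g^2/(1+\Lambda g^2/\mu)$. Define
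\[
b(x,t)=g_1(x_1+2-2Nt)g_2(\mu x')\exp\Big(-i\int_{-\infty}^{x_1}a(y,x')\,dy\Big),\qquad Z=\re(e^{i\Phi}b\,\overline e),
\]
and
\[
\delta=\eta\mu^\gamma N^{-\sigma},\qquad s^{\rm a}=\widetilde s+\delta Z,\qquad s_0=s^{\rm a}(0)/|s^{\rm a}(0)|.
\]
Since $\widetilde s(0)=Q$ on the support of $b(0)$, we have $\limsup_N\|s_0-\widetilde s(0)\|_{M^\sigma_{2,q}}\les\eta$, uniformly in $\Lambda$ and $\mu$.

For the moment fix $\eta,\Lambda,\mu$, allow constants to depend on them, and let $0\le t\le2/N$. Note that $\delta\les1/N$. We have $\partial_tb+2N(\partial_1+ia)b=0$ and $A_1-a=O(1/N)$. By \eqref{cov}, $e^{-i\Phi}\,e\cdot\LL_{\widetilde s}Z$ is bounded in $H^1$. Also $\Delta Z=-N^2Z+O(N)$, so that $Z\times\Delta Z=O(N)$, with gradient $O(N^2)$. The error
\[
F=\partial_ts^{\rm a}-s^{\rm a}\times\Delta s^{\rm a}=\delta\LL_{\widetilde s}Z-\delta^2Z\times\Delta Z
\]
therefore satisfies $\|F\|_{L^2}+N^{-1}\|\nabla F\|_{L^2}\les\delta$.

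We may assume that the smooth solution $s$ with data $s_0$ exists on $[0,2/N]$, since otherwise the first alternative of the theorem holds. The difference $w=s-s^{\rm a}$ solves $\partial_tw=s\times\Delta w+w\times\Delta s^{\rm a}-F$. Integrating by parts,
\begin{align*}
\tfrac12\partial_t\|w\|_{L^2}^2&=-\int w\cdot(\partial_ls^{\rm a}\times\partial_lw)-\int w\cdot F,\\
\tfrac12\partial_t\|\nabla w\|_{L^2}^2&=\int\partial_lw\cdot(w\times\partial_l\Delta s^{\rm a})-\int\partial_lw\cdot\partial_lF.
\end{align*}
We have $|\nabla s^{\rm a}|\les1$ and $|\nabla^3s^{\rm a}|\les N^2$. So $E=\|w\|_{L^2}^2+N^{-2}\|\nabla w\|_{L^2}^2$ satisfies $E'\les NE+\delta E^{1/2}$ and $E(0)\les\delta^4$. Hence $\|w(2/N)\|_{L^2}\les\delta/N$.

At time $2/N$ the function $b$ is supported in $1<x_1<3$, where $e=(1,i,0)+O(1/N)$. It equals $g_1(x_1-2)\,(g_2e^{i\Theta_\mu})(\mu x')$, where
\[
\Theta_\mu=2\Lambda\int\frac{g_1(y)^2g_2^2}{1+\Lambda g_1(y)^2g_2^2/\mu}\,dy.
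\]
Thus, at this time, $s_1+is_2=\widetilde s_1+i\widetilde s_2+\delta e^{i\Phi}b+O_{L^2}(\delta/N)$. The smooth function $\widetilde s$ is negligible at frequencies near $N\mathbf e_1$, so
\[
\liminf_{N\to\infty}\big\||\xi|^\sigma\FF(s_1+is_2)(2/N)\big\|_{L^q}\geq\eta\,\|\widehat g_1\|_{L^q}\,\|\FF(g_2e^{i\Theta_\mu})\|_{L^q}.
\]
As $\mu\to\infty$, $\Theta_\mu\to2\Lambda\|g_1\|_{L^2}^2g_2^2$ in $C^\infty$. By Lemma \ref{chirp} we can fix $\Lambda$ so that the right-hand side exceeds $2/\epsilon$ for all large $\mu$. We then take $\mu$ so large that the norm in \eqref{lens} is at most $\epsilon/2$, and finally take $N$ large. This completes the proof. \qed

\end{document}
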